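\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{emp}[thm]{Example}

\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Non-abelian integrable hierarchies of KdV type and rational spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to Miura transformations, the integrable hierarchies of
evolutionary equations with $N$ non-commuting unknowns whose long wave limit
consists of $N$ uncoupled KdV hierarchies. No assumption is made on the order
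of the equations, on their homogeneity, or on a Hamiltonian or Lax structure.
The equivalence classes correspond bijectively to collections of Laurent series
satisfying the quadratic equations of a curve of genus zero. In the generic case
the hierarchy is a reduction of the non-abelian KP equation. This determines
which commutative hierarchies of the same type have a non-abelian extension.
The Camassa--Holm and Degasperis--Procesi hierarchies have none.
\end{abstract}

{\small
\noindent{\bf Mathematics Subject Classification (2020).} Primary 37K10; Secondary 37K20.

\noindent{\bf Keywords.} Integrable hierarchy, free associative algebra,
Miura transformation, KP equation, spectral curve.}

\section{Introduction}

Let $\A$ be the algebra of formal series over $\C$, without constant term, in
non-commuting variables $u^i_k=\p^ku^i$, where $1\le i\le N$, $k\ge0$ and
$\p=\p_x$. We give $u^i_k$ the weight $k+2$. A \emph{flow}
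$F=(F^1,\dots,F^N)\in\A^N$ defines a system $u^i_t=F^i$, which makes sense for
matrices of every size. It also defines a derivation $D_F$ of $\A$ that commutes
with $\p$ and sends $u^i$ to $F^i$. Flows form a Lie algebra with the bracket
$[F,G]=D_FG-D_GF$. A \emph{Miura transformation} is a substitution
\[u^i\mapsto u^i+(\text{terms of weight}\ge3).\]

For $N=1$ the basic commuting family is the non-abelian KdV hierarchy. It has
one flow $K_n=u_n+\cdots$ of weight $n+2$ for every odd $n$, beginning with
\begin{gather*}
K_1=u_1,\qquad K_3=\p(u_2+3u^2),\\
K_5=\p\left(u_4+5(uu_2+u_1^2+u_2u)+10u^3\right).
\end{gather*}
For general $N$ let $K_{l,n}$ be the flow whose $l$-th component is $K_n(u^l)$
and whose other components vanish.

\begin{dfn}
A \emph{non-abelian hierarchy of KdV type} is the centralizer $\h$ of $3N$
commuting flows of the form
\begin{equation}\label{type}
F_{l,n}=K_{l,n}+(\text{terms of higher weight}),\qquad 1\le l\le N,\quad n=1,3,5.
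\end{equation}
\end{dfn}

The expansion by weight is the usual small amplitude, long wave expansion
about a constant state \cite{Ko}. Since infinite series are allowed, the
definition applies to lattice equations and to equations containing operators
like $(1-\p^2)^{-1}$, as well as to PDEs.

Many integrable equations have non-abelian versions, among them the KP and
Gelfand--Dickey equations \cite{EGR,Ku}. The problem of finding all integrable
equations on a free associative algebra, and of deciding which commutative
equations extend to one, goes back to Olver and Sokolov \cite{OS}. Olver and
Wang \cite{OW} solved it in all orders for homogeneous polynomial equations with
one unknown. Further classifications concern equations of a fixed low order or
degree: quadratic ODEs \cite{SoW}, systems of nonlinear Schr\"odinger and
Boussinesq type \cite{AS}, and skew-symmetric quasi-linear lattices of range at
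most three \cite{NW}. Here we solve the problem for all hierarchies of KdV type,
with any number of unknowns. As in the commutative theory \cite{DZ,ALM}, we
classify up to Miura transformations.

Take $N$ formal discs, and write $P=(i,\xi)$ for the point of the $i$-th disc
with coordinate $\xi$. Put $\bar P=(i,-\xi)$ and $0_i=(i,0)$.

\begin{dfn}
A \emph{spectral datum} is a collection $R=(R^1,\dots,R^N)$ of functions on the
union of the discs, with $R^j(i,\xi)\in\delta_{ij}\,\xi^{-1}+\C[[\xi]]$, such that
\begin{equation}\label{quadric}
R^lR^m=c_{lm}R^l+c_{ml}R^m\qquad(l\ne m),\qquad\text{where } c_{lm}=R^m(0_l).
\end{equation}
\end{dfn}

Equations of the form \eqref{quadric} describe curves of arithmetic genus zero
with $N$ points at infinity \cite{P}. For $N=1$ a spectral datum is an arbitrary
series $\xi^{-1}+r_0+r_1\xi+\cdots$.

\begin{thm}\label{main}
The Miura equivalence classes of non-abelian hierarchies of KdV type are in
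bijection with the spectral data. Every such hierarchy is commutative, and
consists of the infinite linear combinations of flows
$K_{l,n}+(\text{terms of higher weight})$, one for each $l$ and each odd $n$.
\end{thm}

The datum is read from the quadratic terms. After a linear Miura transformation
every $F\in\h$ has the form
\[F^i=\omega_i(\p)u^i+\sum_j u^j\,g_{ij}(\p)u^i+(\text{other nonlinear monomials}),\]
and then
\begin{equation}\label{read}
g_{ij}(\xi)=\left(\omega_i'(\xi)-\omega_j'(0)\right)R^j(i,\xi).
\end{equation}
In the other direction, Section \ref{s3} constructs a hierarchy $\h_R$ explicitly
from $R$.

\begin{emp}
The KdV hierarchy has $R=1/\xi$. One of the two non-abelian modified KdV
equations of \cite{OS}, expanded about a nonzero constant, becomes
\[u_t=K_3+3c\,(uu_2-u_2u)-6c^2uu_1u,\]
and has $R=1/\xi+c$. The non-abelian Volterra lattice
$u_t=u(x+1)u-u\,u(x-1)$, expanded about $u=1$, has $R=1/(e^\xi-1)$.
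\end{emp}

\begin{thm}\label{kp}
Suppose that $c_{lm}\ne0$ for all $l\ne m$; for $N=1$ this is no restriction.
Then $R^l=b_l/(z-z_l)$ for one function $z$ on the discs and constants
$b_l\ne0$, $z_l$. Let $D_n$ be the derivation given by the flow of $\h_R$ with
$\omega_i(\xi)=z(i,\xi)^n-z(i,-\xi)^n$. There are $\phi_n\in\A$, with
$\phi_1=2\sum_i b_i^2u^i+(\text{terms of higher weight})$, which satisfy
$D_m\phi_n=D_n\phi_m$ and the non-abelian KP equation
\begin{equation}\label{KP}
D_1\left(4\phi_3-D_1^2\phi_1-6\phi_1^2\right)
=3D_2\phi_2+6(\phi_2\phi_1-\phi_1\phi_2).
\end{equation}
\end{thm}

The \emph{abelianization} of a flow is obtained by letting the variables commute.
A \emph{non-abelian extension} of a commuting family of flows in commuting
variables is a commuting family in $\A^N$ which has it as its abelianization.

\begin{cor}\label{ext}
A commuting family of the form \eqref{type} in commuting variables has a
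non-abelian extension if and only if a Miura transformation takes it into the
abelianization of $\h_R$ for some spectral datum $R$.
\end{cor}

For $N=1$ this leads to a necessary condition on the dispersion law alone
(Proposition \ref{test}). We apply it to the equations
\begin{equation}\label{b}
m_t=um_x+b\,u_xm,\qquad m=u-u_{xx}.
\end{equation}
For $b=2$ this is the Camassa--Holm equation \cite{CH}, with the symmetry
$u_\tau=\p\,m^{-1/2}$. For $b=3$ it is the Degasperis--Procesi equation
\cite{DHH}, with the symmetry $u_\tau=(4\p-\p^3)m^{-2/3}$.

\begin{cor}\label{ch}
For $b=2$ and $b=3$, the pair formed by \eqref{b} and the indicated symmetry,
expanded about $u=1$, has no non-abelian extension.
\end{cor}

We use the symbolic method of \cite{SW,OW}, and restrict the commutativity
equations to resonances as in \cite{ZS}. Two hierarchies are compared at the
first weight where they differ. Hern\'andez Iglesias \cite{HI} also argues in
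this way, for scalar commutative tau-symmetric hierarchies.

Section \ref{s2} attaches a spectral datum to a hierarchy, and Section \ref{s3}
shows that every datum occurs. In Section \ref{s4} we prove that the datum is a
complete invariant. Theorem \ref{kp} and the two corollaries are proved in
Section \ref{s5}, and Section \ref{s6} describes the limits of the results.

\section{The spectral datum of a hierarchy}\label{s2}

We call $P=(i,\xi)$ a \emph{letter} of \emph{colour} $i$. For a word
$w=P_1\cdots P_k$ with $P_s=(i_s,\xi_s)$ put $|w|=\xi_1+\dots+\xi_k$.
The \emph{symbol} $f(w)\in\C[[\xi_1,\dots,\xi_k]]$ of $f\in\A$ is obtained by
keeping the monomials $u^{i_1}_{n_1}\cdots u^{i_k}_{n_k}$ of $f$ with the given
colours and replacing them by $\xi_1^{n_1}\cdots\xi_k^{n_k}$. We set
$f(\emptyset)=0$. Then $(\p f)(w)=|w|f(w)$, and
\begin{align}
(fg)(w)&=\sum_{w=w'w''}f(w')g(w''),\label{prod}\\
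(D_Ff)(w)&=\sum_{w=w'vw''}\sum_jf\big(w',(j,|v|),w''\big)F^j(v).\label{der}
\end{align}
Reversing all words preserves the bracket and the flows $K_{l,n}$.

Let $\h$ be a hierarchy of KdV type. The linear part of $\sum_l lF_{l,1}$ is a
matrix $\xi\,(\mathrm{diag}(1,\dots,N)+O(\xi))$. It is diagonalized by a matrix
$1+O(\xi)$, unique up to a diagonal factor. After this Miura transformation the
linear parts of all elements of $\h$ are diagonal, since they commute with a
diagonal matrix with distinct entries. We then say that $\h$ is in
\emph{diagonal form}.

We regard the family $F=(F_a)$, $a=(l,n)$, as a vector with $3N$ entries.
For $P=(i,\xi)$ define the vectors
\[\omega(P)=F^i(P),\qquad d(P)=\p_\xi\,\omega(P),\qquad
\Delta^i(w)=\omega(i,|w|)-\sum_s\omega(P_s).\]
By \eqref{der}, the flows commute if and only if, for all words of length at
least two,
\begin{equation}\label{mc}
\Delta^i(w)\wedge F^i(w)
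+{\sum_{w=w'vw''}}^{\!\!\prime}\ \sum_jF^i\big(w',(j,|v|),w''\big)\wedge F^j(v)=0.
\end{equation}
The prime means that $v\ne w$ and that $v$ has length at least two.
In particular $\Delta^i\wedge F^i=0$ on words of length two.

We shall restrict \eqref{mc} to linear subspaces of the variables on which
$\Delta^i(w)=0$. A term $(v,j)$ is called \emph{non-resonant} if $\Delta^j(v)$
does not vanish identically on the subspace.

\begin{lem}\label{res}
Let $(v,j)$ be non-resonant. If vectors $A$ and $B$ satisfy
$\Delta^i(w',(j,|v|),w'')\wedge A=0$ and $\Delta^j(v)\wedge B=0$ on the
subspace, then $A\wedge B=0$ there.
\end{lem}
\begin{proof}
The two vectors $\Delta$ have the sum $\Delta^i(w)=0$. So $A$ and $B$ are both
proportional to the nonzero vector $\Delta^j(v)$.
\end{proof}

\begin{prp}\label{datum}
For $\h$ in diagonal form there is a unique spectral datum $R$ such that
\eqref{read} holds for all elements of $\h$. It depends only on the Miura
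class of $\h$.
\end{prp}
\begin{proof}
Let $P=(i,\eta)$. Since $\omega(0_j)=0$, we have
$\Delta^i((j,\xi),P)=\xi\,(d(P)-d(0_j))+O(\xi^2)$. The equation
$\Delta^i\wedge F^i=0$ therefore gives
\begin{equation}\label{soft}
F^i(0_j,P)=R^j(P)\,\big(d(P)-d(0_j)\big)
\end{equation}
for a unique Laurent series $R^j(P)$. For $j\ne i$ the entry $(i,1)$ shows that
it is regular. For $j=i$ the entry $(i,3)$ shows that it is $1/\eta+O(1)$.

Any other $G\in\h$ can be adjoined to the family. Commutativity with $F_{j,3}$
on the word $(0_j,(j,\eta))$ gives $G^j(0_j)=0$, so the same argument applies.
This proves \eqref{read}.

Let $l\neq m$, and put $A=d(P)-d(0_l)$, $B=d(P)-d(0_m)$. The nonzero vector
$A-B$ has a vanishing entry $(i,3)$, while $A$ does not. Hence $A\wedge B\ne0$.
The terms of degree one in $\Delta^j\wedge F^j=0$ show that $F^j(0_l,0_m)$ has
zero wedge product with both $d(0_j)-d(0_l)$ and $d(0_j)-d(0_m)$. The vectors
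$d(0_j)$ are linearly independent. Thus $F^j(0_l,0_m)=\gamma_j(A-B)$ with
constants $\gamma_j$, which vanish for $j\ne l,m$.

Now take $w=(0_l,0_m,P)$ in \eqref{mc}. The terms with $v=(0_m,P)$ and $j\ne i$
are non-resonant and drop out by Lemma \ref{res}. What remains is
\[\left(R^lR^m-\gamma_lR^l-\gamma_mR^m\right)(P)\;A\wedge B=0.\]
Taking residues at $0_l$ and $0_m$ gives $\gamma_l=c_{lm}$ and
$\gamma_m=c_{ml}$. So $R$ is a spectral datum.

Finally, a Miura transformation between two diagonal forms has a diagonal
linear part $T(i,\xi)=1+O(\xi)$. If $h$ is its quadratic part, it replaces
$F^i(P_1,P_2)$ by
\[\frac{T(i,\xi_1+\xi_2)F^i(P_1,P_2)-\Delta^i(P_1,P_2)\,h^i(P_1,P_2)}{T(P_1)T(P_2)}.\]
Neither $\omega$ nor $F^i(0_j,P)$ changes, so $R$ does not change.
\end{proof}

\section{The hierarchy of a spectral datum}\label{s3}

Fix a spectral datum $R$. For a letter $Q$ of colour $j$ define the kernel
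\[C(P,Q)=\frac{R^j(P)R^j(Q)}{R^j(Q)-R^j(P)}.\]
If $P$ has another colour, this is a power series. If $P=(j,\xi)$ and
$Q=(j,\eta)$, it is antisymmetric and equals $(\xi-\eta)^{-1}$ times a power
series with constant term $1$. In both cases $C(P,0_j)=R^j(P)$.

\begin{lem}\label{fay}
For letters of any colours,
\[C(P,M)\,C(M,Q)=C(P,Q)\,\big(C(P,M)-C(Q,M)\big).\]
\end{lem}
\begin{proof}
Let $x=R^m$ and $y=R^l$, where $m$ and $l$ are the colours of $M$ and $Q$.
After clearing denominators, the identity becomes
\[x_Py_M(y_Q-y_P)(x_M-x_Q)=y_Px_M(x_P-x_Q)(y_Q-y_M).\]
The difference of the two sides is, up to sign, the determinant of the values
of $xy$, $x$, $y$ at $P$, $M$, $Q$. These three functions are linearly dependent,
trivially if $l=m$ and by \eqref{quadric} otherwise.
\end{proof}

We shall obtain $\h_R$ from linear flows by the singular substitution
\begin{equation}\label{U}
U^i(P_1\cdots P_k)=\sum_{s:\ i_s=i}\xi_s
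\prod_{r=1}^{s-1}\big(-C(P_{r+1},\bar P_r)\big)\prod_{r=s}^{k-1}C(\bar P_r,P_{r+1}).
\end{equation}
This extends the series of the trace method \cite{OWa,DMH}. To see that the
resulting flows have no singularities, we characterize the series that are local
in $U$ by residue conditions. They are modelled on the form factor axioms of
\cite{Sm}.

For words $w'$, $w''$ and a letter $M$ put
\[\sigma(w',M,w'')=C(\bar P,M)-C(Q,M),\]
where $P$ is the last letter of $w'$ and $Q$ is the first letter of $w''$.
A term is omitted when the corresponding word is empty. Let $\LL$ be the space
of families $f(w)$, with $f(\emptyset)=0$, such that
\begin{itemize}
\item[(a)] $f(w)$ becomes a power series after multiplication by
$\prod_{r:\ i_r=i_{r+1}}(\xi_r+\xi_{r+1})$;
\item[(b)] for $M$, $M'$ of the same colour,
\[\left.\frac{f(w',M,M',w'')}{C(\bar M,M')}\right|_{M'=\bar M}
=\sigma(w',M,w'')\,f(w'w'');\]
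\item[(c)] $f(w',0_j,w'')=\sigma(w',0_j,w'')\,f(w'w'')$ for all $j$.
\end{itemize}
For odd $n$ let $\p_{l,n}$ be multiplication by $\sum_{s:\ i_s=l}\xi_s^n$.
These operators preserve (a)--(c). They are commuting derivations of the product
\eqref{prod}, and $\p=\sum_l\p_{l,1}$.

\begin{prp}\label{iso}
The space $\LL$ is an algebra containing the $U^i$, and $u^i_k\mapsto\p^kU^i$
defines an isomorphism $\iota:\A\to\LL$.
\end{prp}
\begin{proof}
Let $f,g\in\LL$. Condition (a) is clear for $fg$. For (b), consider the places
where the word is cut in \eqref{prod}. A cut strictly inside $w'$ or $w''$ gives
the corresponding term of $(fg)(w'w'')$ multiplied by $\sigma$. The cut between
$M$ and $M'$ has no pole at $M'=\bar M$ and gives zero. The cuts just before $M$
and just after $M'$ give $f(w')g(w'')$ multiplied by $-C(Q,M)$ and by
$C(\bar P,M)$ respectively. This proves (b), and (c) is proved in the same way.

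Condition (a) is also clear for $U^i$. We check (b) on the terms of \eqref{U}.
If the position $s$ lies in $w'$, inserting the pair $M,\bar M$ replaces the
factor $C(\bar P,Q)$ by $C(\bar P,M)C(M,Q)$. If $s$ lies in $w''$, it replaces
$-C(Q,\bar P)$ by $C(Q,M)C(M,\bar P)$. By Lemma \ref{fay} the term is multiplied
by $\sigma$ in both cases. When the other word is empty this holds directly.
The two terms in which $s$ is the position of $M$ or $M'$, if present, contain
the same product of kernels and have opposite $\xi_s$, so they cancel.
The same computation with $M=0_j$ gives (c), because the term in which $s$ is the
position of $0_j$ vanishes.

Thus $\iota$ is a homomorphism. It is defined on infinite series because, on each
word, the numerators in (a) converge as power series. If the shortest monomials
of $f\in\A$ have length $k$, then on words of length $k$
\[(\iota f)(w)=\xi_1\cdots\xi_k\,f(w).\]
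Hence $\iota$ is injective. Conversely, let $g\in\LL$ vanish on words of length
less than $k$. On words of length $k$ it has no poles by (b), and is divisible by
$\xi_1\cdots\xi_k$ by (c). So we can cancel it on these words by subtracting
$\iota f$, with $f$ of length $k$. Induction on $k$ proves surjectivity.
\end{proof}

Define flows $F^R_{l,n}$, for all odd $n$, by
\[\big(F^R_{l,n}\big)^i=\iota^{-1}\big(\p_{l,n}U^i\big),\]
and let $\h_R$ be the space of their infinite linear combinations.

\begin{prp}\label{exist}
The flows $F^R_{l,n}$ commute, have the same linear parts as $K_{l,n}$, satisfy
\eqref{read} with the given $R$, and equal $K_{l,n}$ up to terms of higher weight.
\end{prp}
\begin{proof}
The isomorphism $\iota$ identifies their derivations with the $\p_{l,n}$, so they
commute. Words of length one give the linear parts. Words of length two give
\begin{equation}\label{quad}
F^i(P_1,P_2)=-\frac{\Delta^i(P_1,P_2)\,U^i(P_1,P_2)}{\xi_1\xi_2}.
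\end{equation}
For $P=(i,\eta)$ we have $U^i(0_j,P)=-\eta R^j(P)$, and \eqref{soft} follows.

Give a homogeneous symbol of degree $q$ on words of length $k$ the weight $q+k$
in $\LL$. The part of $U$ of lowest weight is the series \eqref{U} of the datum
$R^j_0(i,\xi)=\delta_{ij}/\xi$. The map $\iota$ of $R_0$ is injective and preserves
weights. Hence $F^R_{l,n}$ equals $F^{R_0}_{l,n}$ up to terms of higher weight.

For $R_0$ the colours decouple, so we may take $N=1$. Then $U(P_1,P_2)=-1$, and
\eqref{quad} gives $F_3^{R_0}=K_3$. A flow that commutes with $K_3$ and has no
linear part is zero, because its shortest symbol is annihilated by
$|w|^3-\sum\xi_s^3$. Therefore $F^{R_0}_n=K_n$ for all $n$.
\end{proof}

\section{Deformations of the non-abelian KdV hierarchy}\label{s4}

A \emph{cocycle} of \emph{excess} $e\ge1$ is a family $f=(f_a)$, $a=(l,n)$,
$n=1,3,5$, such that $f_{l,n}$ is homogeneous of weight $n+2+e$ and
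\[[K_a,f_b]=[K_b,f_a]\quad\text{for all }a,b.\]
If $X$ is a flow of weight $2+e$, then $[X,K]=([X,K_a])$ is a cocycle.

\begin{lem}\label{refl}
Let $f$ be an entry of a cocycle, or a homogeneous flow commuting with all $K_a$.
Then for $P$ of colour $i$
\[f^i(P)+f^i(\bar P)=0,\qquad f^i(0_i,P)+f^i(\bar P,0_i)=0.\]
\end{lem}
\begin{proof}
Take the $i$-th components and set $u^l=0$ for $l\ne i$. The flows $K_a$ become
$K_3$, $K_5$, $u_1$ or $0$, and the last two commute with every flow. So it is
enough to prove the assertions for $N=1$ and for both members of a polynomial
pair $f,g$ with $[K_3,g]=[K_5,f]$.

Every polynomial flow $F$ preserves the family of matrices
\[u=\begin{pmatrix}a&\beta_1e^{\xi x}&\beta_3e^{(\xi+\eta)x}\\
0&b&\beta_2e^{\eta x}\\0&0&c\end{pmatrix}.\]
It acts on the parameters by
\[\dot a=F[a],\qquad\dot\beta_1=F[a,\xi,b]\,\beta_1,\qquad
\dot\beta_3=F[a,\xi+\eta,c]\,\beta_3+\hat F\beta_1\beta_2,\]
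and similarly on $b$, $c$, $\beta_2$. All coefficients are polynomials, and
\[F[a,\xi,b]=F(\xi)+aF(0,\xi)+bF(\xi,0)+\cdots.\]
In particular
\begin{gather*}
K_3[a,\xi,b]=\xi^3+3(a+b)\xi,\\
K_5[a,\xi,b]=\xi^5+5(a+b)\xi^3+10(a^2+ab+b^2)\xi,\\
\hat K_3=3(\xi+\eta),\qquad \hat K_5=\theta\hat K_3,\qquad
\theta=\tfrac53\left(\xi^2+\xi\eta+\eta^2+2(a+b+c)\right).
\end{gather*}

The $\beta_1$-component of $[K_3,g]=[K_5,f]$ reads
\[(g[a]\p_a+g[b]\p_b)K_3[a,\xi,b]=(f[a]\p_a+f[b]\p_b)K_5[a,\xi,b].\]
The coefficient of $\xi^3$ gives $f[a]=0$, and then $g[a]=0$.

Put $\delta F=F[a,\xi+\eta,c]-F[a,\xi,b]-F[b,\eta,c]$. For flows that fix
$a,b,c$, the $\beta_3$-component of $[F,G]$ is
$(\hat F\,\delta G-\hat G\,\delta F)\beta_1\beta_2$. Hence
$\delta K_5=\theta\,\delta K_3$, and
\[3(\xi+\eta)(\delta g-\theta\,\delta f)=(\hat g-\theta\hat f)\,\delta K_3.\]
The polynomial
\[\delta K_3=3\left(\xi\eta(\xi+\eta)+(c-b)\xi+(a-b)\eta\right)\]
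is not divisible by $\xi+\eta$, so it divides $\delta g-\theta\,\delta f$.
It vanishes for $c=a$, $\eta=-\xi$. With $S_f=f[a,\xi,b]+f[b,-\xi,a]$ we obtain
\[S_g=\tfrac53(\xi^2+4a+2b)\,S_f.\]
The substitution $(a,b,\xi)\mapsto(b,a,-\xi)$ preserves $S_f$ and $S_g$ but
changes the factor between them. Thus $S_f=S_g=0$. The constant and linear terms
in $a$, at $b=0$, are the two assertions.
\end{proof}

In the next two statements $\omega$, $d$ and $\Delta$ refer to the family $K$.
The entries of $\Delta^i(w)$ are then
\[\Delta^i_{l,n}(w)=\delta_{il}|w|^n-\sum_{s:\ i_s=l}\xi_s^n,\qquad n=1,3,5.\]

\begin{lem}\label{gcd}
For words of length $k\ge2$ the greatest common divisor of the entries of
$\Delta^i(w)$ is a product of distinct factors from the following list, in which
$l=i$ is allowed:
\begin{itemize}
\item for $k=2$: $\xi_1$ for the colours $(l,i)$, $\xi_2$ for $(i,l)$, and
$\xi_1+\xi_2$ for $(l,l)$;
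\item for $k=3$: $\xi_r+\xi_s$, if these two letters have the same colour $l$ and
the third letter has colour $i$.
\end{itemize}
For $k\ge4$ it equals $1$.
\end{lem}
\begin{proof}
Suppose a colour $l\ne i$ occurs. The only possible factor is the linear form
$\Delta^i_{l,1}$. It divides $\Delta^i_{l,3}$ only if $l$ occurs at most twice.
It does not divide $\Delta^i_{m,1}$ if a further colour $m\ne i$ occurs. When no
such colour occurs, it divides $\Delta^i_{i,3}$ only if $i$ occurs at most once.

Suppose all letters have colour $i$. For $k=2$ and $k=3$ the entry $(i,3)$ is
$3\xi_1\xi_2(\xi_1+\xi_2)$ and $3\prod_{r<s}(\xi_r+\xi_s)$ respectively. For $k=4$
let $e_q$ be the elementary symmetric functions of $\xi_1,\dots,\xi_4,-|w|$.
The entries $(i,3)$ and $(i,5)$ are $-3e_3$ and $5(e_2e_3-e_5)$. They are coprime,
since no linear factor of $e_5$ divides $e_3$. For $k>4$ a common factor would be
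homogeneous, and would restrict to a nonconstant common factor on
$\xi_5=\dots=\xi_k=0$.
\end{proof}

\begin{prp}\label{rigid}
Let $f$ be a cocycle without linear part, and suppose that $f^i(0_j,P)=0$ for
all $i$, $j$ and $P$ of colour $i$. Then $f=[X,K]$ for a flow $X$ of weight $2+e$
with diagonal linear part.
\end{prp}
\begin{proof}
Let $k\ge2$ be the least length occurring in $f$. On words of length $k$ the
linearization of \eqref{mc} is $\Delta^i\wedge f^i=0$. So $f^i=X^i\Delta^i$ with
rational functions $X^i$, whose poles are simple and appear in Lemma \ref{gcd}.
If there are no poles, $X$ is a flow and $f-[X,K]$ begins in a greater length.
The weight bounds the length, so this process stops. For $k\ge4$ there are no
poles, and it remains to treat $k=2$ and $k=3$.

On a word of length $k+1$ with $\Delta^i(w)=0$, the linearization of \eqref{mc} is
\begin{equation}\label{lin}
{\sum_{w=w'vw''}}^{\!\!\prime}\ \sum_j
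\Big(f^i(\tilde w)\wedge K^j(v)+K^i(\tilde w)\wedge f^j(v)\Big)=0,
\end{equation}
where $\tilde w=(w',(j,|v|),w'')$. Only the quadratic part of $K$ and the part of
$f$ of length $k$ enter. By Lemma \ref{res} the non-resonant terms may be omitted.
Below $M=(l,\xi)$ and $P=(i,\eta)$, with $\xi$ and $\eta$ independent. The symbol
$K^j(P_1,P_2)$ vanishes unless both letters have colour $j$, and then it equals
$\Delta^j/(\xi_1\xi_2)$. Thus
\[K^j(M,\bar M)=0,\qquad K^i(0_i,P)=K^i(P,0_i)=\frac{d(P)-d(0_i)}{\eta}.\]

\smallskip\noindent\emph{Length two.}
There is no pole at $\xi_1=0$, by hypothesis.

Let $\rho$ be the residue of $X^i$ at $\xi_1+\xi_2=0$, so that
$f^i(M,\bar M)=\rho\,(d(0_i)-d(M))$. For $w=(M,\bar M,P)$ equation \eqref{lin}
becomes
\[\rho\,\big(d(P)-d(0_i)\big)\wedge\big(d(0_i)-d(M)\big)=0.\]
The wedge product is nonzero. For $l=i$ this is seen from the entries $(i,3)$,
$(i,5)$, and for $l\ne i$ from the entries $(i,3)$, $(l,1)$. Hence $\rho=0$.

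Now let $\rho$ be the residue at $\xi_2=0$, so that
$f^i(P,0_l)=\rho\,(d(P)-d(0_l))$. If $l=i$, it vanishes by Lemma \ref{refl} and
the hypothesis. If $l\ne i$, take $w=(P,0_l,0_i)$. Since $f^i(0_l,0_i)=0$,
equation \eqref{lin} becomes
\[\rho\,\big(d(P)-d(0_i)\big)\wedge\big(d(P)-d(0_l)\big)=0,\]
and again $\rho=0$.

\smallskip\noindent\emph{Length three.}
Let $\rho_{rs}$ be the residue of $X^i$ at $\xi_r+\xi_s=0$. On a word with $M$,
$\bar M$ in the positions $r$, $s$ and $P$ in the remaining position,
$f^i=\rho_{rs}\,(d(P)-d(M))$. Put
\[W=\big(d(P)-d(0_l)\big)\wedge\big(d(P)-d(M)\big)\neq0.\]
For $w=(0_l,M,P,\bar M)$ only $v=(0_l,M)$ and $v=(M,P,\bar M)$ contribute to
\eqref{lin}. They give $(\delta_{il}/\eta-1/\xi)\rho_{13}W=0$, so $\rho_{13}=0$.
For $w=(0_l,M,\bar M,P)$ the subwords $(0_l,M)$, $(M,\bar M,P)$ and
$(0_l,M,\bar M)$ contribute, and
\begin{equation}\label{r12}
\Big(\frac{\delta_{il}}{\eta}-\frac1\xi\Big)\rho_{12}W
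+\frac{d(P)-d(0_i)}{\eta}\wedge f^i(0_l,M,\bar M)=0.
\end{equation}

Let $l\ne i$. Then $X^i$ has no poles for the colours $(l,l,l)$, and
$\Delta^i(0_l,M,\bar M)=0$. So the second term of \eqref{r12} vanishes and
$\rho_{12}=0$. Reversing words gives $\rho_{23}=0$.

Let $l=i$. For the colours $(i,i,i)$ write
\[X^i=\frac{H(\xi_1,\xi_2,\xi_3)}{(\xi_1+\xi_2)(\xi_2+\xi_3)},\]
where $H$ is a homogeneous polynomial of degree $e-2$. Equation \eqref{r12}
becomes $H(\xi,-\xi,\eta)=H(0,\xi,-\xi)$. Thus
$H(\xi,-\xi,\eta)=\gamma_i\,\xi^{e-2}$ for a constant $\gamma_i$. Reversing words
gives
\[H(\eta,-\xi,\xi)=H(-\xi,\xi,0)=\gamma_i(-\xi)^{e-2}.\]
If all $\gamma_i$ vanish, there are no poles. Then $f=[Z',K]$ for a flow $Z'$
whose monomials have length at least three. Setting $\eta=\xi$ in the two
formulae shows that this is always the case for odd $e$.

For even $e$ let $Z$ be the flow with only an $i$-th component, involving only
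$u^i$, whose nonzero symbols are
\[Z(\xi)=\xi^e,\qquad
Z(\xi_1,\xi_2)=\frac{(\xi_1+\xi_2)^e-\xi_1^e-\xi_2^e}{\xi_1\xi_2}.\]
The quadratic symbols of $K$ have the same form, so by \eqref{der} the cocycle
$[Z,K]$ has no terms of length one or two. Its constants $\gamma_j$ vanish for
$j\ne i$. If $\gamma_i$ vanished as well, we would have $[Z,K]=[Z',K]$ with $Z'$
as above. Then $Z-Z'$ would commute with all $K_a$ and have a nonzero even linear
symbol, contrary to Lemma \ref{refl}. So $\gamma_i\ne0$ for $[Z,K]$. Subtracting
multiples of these cocycles from $f$, we make all its constants $\gamma_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\h$ be in diagonal form, with generators $F_a$ and spectral datum $R$.
Suppose that there are $\tilde F_a\in\h_R$ such that $F_{l,n}-\tilde F_{l,n}$
contains only terms of weight at least $n+2+e$. For $e=1$ we can take
$\tilde F=F^R$, by Proposition \ref{exist}. The terms of weight exactly $n+2+e$
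form a cocycle $f$, because both families commute.

The linear part of $f$ is diagonal, and it is odd by Lemma \ref{refl}. So it
vanishes if $e$ is odd. If $e$ is even, we remove it by adding to
$\tilde F_{l,n}$ a linear combination of the $F^R_{i,n+e}$. The linear symbols of
$F_{l,n}$ and $\tilde F_{l,n}$ now agree modulo $\xi^{n+e+1}$. Both families
satisfy \eqref{soft} with the same $R$, so their symbols on $(0_j,(i,\eta))$ agree
modulo $\eta^{n+e-1}$ in the $i$-th component. The quadratic symbols of $f_{l,n}$
have degree $n+e-2$. Hence $f^i(0_j,(i,\eta))=0$.

By Proposition \ref{rigid}, $f=[X,K]$. Replace $F$ by $\exp(-\mathrm{ad}\,X)F$.
This is a Miura transformation, and it preserves the diagonal form and $R$.
Our assumption now holds with $e+1$ in place of $e$. The corrections have
increasing weights, so they converge, and in the limit $F_a\in\h_R$.

Since $\h_R$ is commutative, it is then contained in $\h$. Conversely, let
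$G\in\h$. Its part of lowest weight commutes with all $K_a$ and has a diagonal
linear part, which is odd by Lemma \ref{refl}. A flow commuting with all $K_a$ is
determined by its linear part, because $\Delta^i\ne0$ in lengths at least two.
So this part of $G$ is a linear combination of the $K_{i,n}$. Subtracting the same
combination of the $F^R_{i,n}$ and repeating, we find $G\in\h_R$.

Thus $\h$ is Miura equivalent to $\h_R$. The last argument, applied to $F=F^R$,
also shows that every $\h_R$ is a hierarchy of KdV type. Its datum is $R$, so by
Proposition \ref{datum} different data give inequivalent hierarchies.
\end{proof}

\section{Reductions of KP and non-abelian extensions}\label{s5}

\begin{proof}[Proof of Theorem \ref{kp}]
Under the hypothesis every $1/R^l$ is a power series on every disc, and
\eqref{quadric} reads $c_{lm}/R^m+c_{ml}/R^l=1$. So $R^l=b_l/(z-z_l)$ with
$z=1/R^1$. It follows that $z(l,\xi)=z_l+b_l\xi+O(\xi^2)$, and that
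$C(P,Q)=b_j/(z(P)-z(Q))$ for $Q$ of colour $j$. Put
\[\phi(P_1\cdots P_k)=\frac{b_{i_1}\cdots b_{i_k}}{(q_1-p_2)\cdots(q_{k-1}-p_k)},
\qquad p_s=z(P_s),\quad q_s=z(\bar P_s).\]
The product of kernels in the $s$-th term of \eqref{U} equals $\phi/b_{i_s}$, so
$b_iU^i=\p_{i,1}\phi$. By the proof of Proposition \ref{iso}, $\phi$ satisfies (a),
and it satisfies (b) and (c) unless $w'w''$ is empty. In that case the multipliers
$\p_{l,n}$ vanish. Hence $\p_{l,n}\phi\in\LL$ for all $l$ and all odd $n$.

Under $\iota$ the derivation $D_n$ becomes multiplication by
$\sum_s(p_s^n-q_s^n)$. So we can define $\phi_n=\iota^{-1}(D_n\phi)$, and words of
length one give the leading term of $\phi_1$. The identity of the trace method
(\cite{OWa}; see \cite[Section 1]{DMH}) states that, for independent $p_s$, $q_s$,
the family $\phi=\prod_r(q_r-p_{r+1})^{-1}$ satisfies \eqref{KP} with these
multipliers, with $\phi_n=D_n\phi$ and with the product \eqref{prod}. The factor
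$b_{i_1}\cdots b_{i_k}$ is common to all terms, and the theorem follows.
\end{proof}

An extension might contain commutators of low weight, which abelianization
does not detect. The next lemma excludes them.

\begin{lem}\label{lead}
Let $F_{l,n}\in\A^N$, $n=1,3,5$, commute. Suppose that, up to terms of higher
weight, $F_{l,n}$ has the linear part of $K_{l,n}$ and $F_{l,3}$ has the
abelianization of $K_{l,3}$. Then \eqref{type} holds.
\end{lem}
\begin{proof}
The parts $G_{l,n}$ of lowest weight commute, and $G_{l,1}=K_{l,1}$. Commutativity
with all $K_{j,1}$ forces $G^i_{l,n}$ to involve only $u=u^i$. Therefore
\[G^i_{l,3}=\delta_{il}K_3+\kappa_{il}(uu_1-u_1u)\]
with constants $\kappa_{il}$. As in Proposition \ref{exist}, a nonzero scalar flow
commuting with $G^i_{i,3}$ has a nonzero linear part. Hence $\kappa_{il}=0$ for
$i\ne l$, and $G_{l,5}$ has weight $7$ and only an $l$-th component.

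It remains to show that $\kappa=\kappa_{ll}$ vanishes, since this also gives
$G_{l,5}=K_{l,5}$. Apply \eqref{mc} to the pair $G=(G^l_{l,3},G^l_{l,5})$ and the
word $(\xi,-\xi,\eta)$. By Lemma \ref{res}, $G(0,\eta)\wedge G(\xi,-\xi)=0$.
These vectors are proportional to $(3\eta^2,5\eta^4)$ and $(3\xi^2,5\xi^4)$, so one
of them vanishes. Their first entries are $(3+\kappa)\eta$ and $-2\kappa\xi$.
Thus $\kappa(3+\kappa)=0$. Reversing words gives $\kappa(3-\kappa)=0$, so
$\kappa=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
Necessity follows from Lemma \ref{lead} and Theorem \ref{main}. For sufficiency,
lift the Miura transformation to $\A$ by ordering its monomials in any way, and
apply the inverse of the lift to $\h_R$.
\end{proof}

Now let $N=1$. Consider a flow in commuting variables that vanishes on constants.
Its \emph{dispersion law} $\omega(a,\xi)$ is the symbol of its linearization at
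the constant state with parameter $a$. Put
\[V(a,\xi)=\frac{\omega_a(a,\xi)}{\omega_\xi(a,\xi)-\omega_\xi(a,0)}.\]
A change of the parameter $a$ multiplies $V$ by a function of $a$.

\begin{prp}\label{test}
Let $\omega$ be the dispersion law of the abelianization of a member of a
non-abelian hierarchy of KdV type. Suppose that, for a suitable parameter $a$,
the function $V$ is defined and is an odd series
$V=\xi^{-1}+v_1(a)\xi+v_3(a)\xi^3+\cdots$ with coefficients in $\C[[a]]$. Then
\begin{equation}\label{crit}
v_1'=v_1^2+5v_3.
\end{equation}
\end{prp}
\begin{proof}
The flows of $\h_R$ are total derivatives, since $U=\p\phi$ and
$\p_{1,n}\phi\in\LL$. So all flows of the given hierarchy vanish on constants,
and their dispersion laws are odd at $a=0$. Expand their abelianizations about
the constant state $a$. The quadratic symbol at $(0,\xi)$ equals $\omega_a$, up to
a factor that does not depend on the flow. The argument for \eqref{soft} then
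shows that the dispersion law of every flow satisfies
\begin{equation}\label{transport}
\DD\omega=-V\,\omega_\xi(a,0),\qquad \DD=\p_a-V\p_\xi.
\end{equation}
The operator $\DD$ preserves parity in $\xi$. The even part of $\omega$ is thus
annihilated by $\DD$ and vanishes at $a=0$, so it is zero.

Transfer \eqref{KP} to the given hierarchy by the Miura transformation, and
abelianize. Let $\omega_n$ be the dispersion law of $D_n$, and let $y(a)$ be the
value of $\phi_1$ on constants. Applying $D_1$ to \eqref{KP} and linearizing gives
\[4\omega_1\omega_3-\omega_1^4-12y\,\omega_1^2=3\omega_2^2.\]
Since $\omega_1/\xi$ is invertible, we can write $\omega_1=p-q$ and
$\omega_2=p^2-q^2$ with power series $p$ and $q$, where $q(a,\xi)=p(a,-\xi)$.
Then $\omega_3=p^3-q^3+3y(p-q)$. Put $p_0=p(a,0)$. By \eqref{transport},
\[\DD\omega_2=2p_0\,\DD\omega_1,\qquad \DD\omega_3=3(p_0^2+y)\,\DD\omega_1.\]
These two equations give the Loewner equation (cf.\ \cite{GT})
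\[(p-p_0)\,\DD p=(q-p_0)\,\DD q=-y'.\]

Let $\lambda=\p_\xi\omega_1(a,0)$ and $\Pi=y'/(\lambda(p-p_0))$. Equation
\eqref{transport} for $\omega_1$ says that the odd part of $\Pi$ is $V/2$. By the
Loewner equation, $\DD\Pi$ is a cubic polynomial in $\Pi$ with coefficients
depending on $a$. Its leading coefficient is $4$, as the poles at $\xi=0$ show.
After adding a function of $a$ to $\Pi$, we have $\Pi=V/2+E$ with $E$ an even power
series, and
\[\DD\Pi=4\Pi^3+\alpha(a)\Pi+\beta(a).\]
The even and odd parts of this equation are
\[\DD E=3V^2E+4E^3+\alpha E+\beta,\qquad \frac{V_a}{V}-V_\xi-V^2=12E^2+\alpha.\]
The first shows that $V^2E$ is regular, so $E=O(\xi^2)$. The coefficient of
$\xi^2$ in the second is then \eqref{crit}.
\end{proof}

For the Volterra lattice $V=\frac12\coth\frac\xi2$. Here $v_1=\frac1{12}$ and
$v_3=-\frac1{720}$, in agreement with \eqref{crit}.

\begin{proof}[Proof of Corollary \ref{ch}]
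With $u=1+v$, equation \eqref{b} becomes
\[v_t=(b+1)v_x+b\,v_{xxx}+(b+1)vv_x+(\text{terms of weight}>5).\]
Its linear symbol is $(b+1)\xi+b\xi^3+b\xi^5+\cdots$. The linear symbol of the
symmetry is a nonzero multiple of $\xi-\xi^3$ for $b=2$, and of
$4\xi-5\xi^3+\xi^5$ for $b=3$. Suppose that the pair has an extension. After
rescaling $v$, suitable linear combinations of the two extended flows and $v_x$
satisfy the hypotheses of Lemma \ref{lead}. So the extension of \eqref{b} belongs
to a non-abelian hierarchy of KdV type.

The dispersion law of \eqref{b} at the constant $u$ is
$u\,(\xi+b\xi/(1-\xi^2))$. With $a=\frac{b+1}{3b}\log u$ we find
\[V=\frac{\big(1-\frac{\xi^2}{b+1}\big)(1-\xi^2)}{\xi\,\big(1-\frac{\xi^2}{3}\big)},\]
so $v_1'=0$. For $b=2$ we have $v_1=-1$ and $v_3=0$, so $v_1^2+5v_3=1$. For $b=3$
we have $v_1=-\frac{11}{12}$ and $v_3=-\frac1{18}$, so $v_1^2+5v_3=\frac9{16}$.
Both contradict \eqref{crit}.
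\end{proof}

\section{Conclusion}\label{s6}

A non-abelian hierarchy of KdV type is determined, up to a Miura transformation,
by its linear and quadratic terms. The only constraint on the resulting invariant
is the system \eqref{quadric}. The spectral curve, and the fact that it has genus
zero, thus follow from the commutativity of $3N$ flows.

The results concern formal expansions about a constant state. They apply to
matrix equations that are given by the same expression in every size and are
regular at a scalar constant. They do not cover extensions that use traces,
transposition or non-scalar constant matrices. They also leave open the
hierarchies in which some mode has no quadratic nonlinearity or no third order
dispersion in the long wave limit, and the question of which spectral data are
realized by equations of finite order.

\end{document}
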